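# Unbounded gain in the energy efficiency of information transmission by electrically coupled neurons

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations of two Hindmarsh–Rose neurons joined by a gap junction have shown that incomplete synchronization can give more mutual information per unit energy than complete synchronization. This paper proves that the effect exists and that it can be arbitrarily large. We keep the four dimensional model, the energy function and the spike code of those simulations, and we work near the onset of oscillation. For identical, symmetrically coupled neurons, with the consumption of both cells counted, there is a stable regime whose advantage over complete synchronization grows as $\sigma^{-1/2}$. Here $\sigma$ is the ratio of nonlinear damping to nonlinear frequency shift. For unidirectional coupling the advantage grows as $\sigma^{-1}$. We find the best constants among phase-locked states and the optimal coupling. We then prove that $\sigma$ can be made arbitrarily small in the Hindmarsh–Rose neuron by adjusting its adaptation parameter and its applied current. The two laws hold for every smooth energy function that satisfies one nondegeneracy condition.

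## 1. Introduction

Signalling accounts for much of the energy budget of the brain (Attwell and Laughlin, 2001). It is therefore natural to judge a neural code by the information it delivers per unit of energy (Levy and Baxter, 1996).

Torrealdea et al. (2009) applied this criterion to electrical synapses. Using the method of Sarasola et al. (2004), they assigned an energy function to the four dimensional Hindmarsh–Rose neuron of Pinto et al. (2000) and simulated a coupled pair. At certain intermediate couplings the ratio of mutual information to consumption exceeded its value under complete synchronization.

Later studies have examined other models. For Hodgkin–Huxley neurons, Moujahid et al. (2011) found interior maxima of the efficiency for groups of receivers, but a monotone increase for a single receiver. Ghavami et al. (2018) found an optimum at partial synchrony of a presynaptic population, and Moujahid and Vadillo (2022) studied the energy balance under delayed coupling. These findings are computational. We know of no proof that a pair of neurons can outperform complete synchronization, and of no estimate of how large the advantage can be.

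This paper supplies both. The mechanism is the dependence of frequency on amplitude, or shear, which is known to let diffusive coupling desynchronize neural oscillators (Han et al., 1995). Locked states of unequal amplitude in coupled Hopf normal forms were studied by Aronson et al. (1990) and Röhm et al. (2018). Our limit $\sigma=0$ is the optical coupler of Alexeeva et al. (2014), to whom the stationary states and the stability threshold of that limit are due. Hopf bifurcations of Hindmarsh–Rose models were analyzed by Buzzi et al. (2016) and Megam Ngouonkadi et al. (2016). Our contribution is the efficiency laws, their sharp constants, and the proof that the Hindmarsh–Rose pair realizes them.

In Sec. 2 we express the consumption of a pair through the amplitudes of its oscillations. In Sec. 3 we bound the mutual information of locked spike trains. Section 4 contains the results, first for the isolated neuron and then for the pair. Section 5 discusses their scope. No simulation is used.

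## 2. Energy considerations

### 2.1. Consumption and efficiency

Let $\dot{\mathbf x}=\mathbf F(\mathbf x,I)$ be a smooth model neuron with applied current $I$. The first component $x$ of $\mathbf x$ is the voltage. A coupled pair obeys

$$\dot{\mathbf x}_j=\mathbf F(\mathbf x_j,I)+k_j(x_i-x_j)\,\mathbf e_1,\qquad \{i,j\}=\{1,2\}.\tag{1}$$

The coupling is bidirectional if $k_1=k_2=k$, and unidirectional if $k_1=0$, $k_2=k$.

Given a smooth energy function $H$, the consumption of neuron $j$ is the time average of the negative part of its membrane power,

$$E_j=\big\langle\max\{0,-\nabla H(\mathbf x_j)\cdot\mathbf F(\mathbf x_j,I)\}\big\rangle .\tag{2}$$

Let $I_m$ be the mutual information between the spike words of the two neurons. The efficiency is $I_m/(E_1+E_2)$ for bidirectional coupling and $I_m/E_2$ for unidirectional coupling. These are the conventions of Torrealdea et al. (2009). The *gain* of a regime is its efficiency divided by that of complete synchronization at the same current.

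### 2.2. Electrically coupled neurons near the onset of oscillation

We make three assumptions at a current $I_0$.

**(H1)** The Jacobian $A$ at an equilibrium $\mathbf x^*$ has simple eigenvalues $\pm i\omega$, and all its other eigenvalues have negative real part. The critical eigenvalue $\lambda(I)$ has $\operatorname{Re}\lambda'(I_0)\ne0$. Its eigenvector can be normalized to $v_1=1$.

**(H2)** $\nabla H(\mathbf x^*)\cdot\mathbf v\neq0$.

Let $\dot z=\lambda z+\Lambda|z|^2z$, with $\Lambda=\alpha+i\beta$, be the Hopf normal form in the coordinate $\mathbf x-\mathbf x^*\approx z\mathbf v+\bar z\bar{\mathbf v}$. Let $\mathbf p$ be the left eigenvector with $\mathbf p\cdot\mathbf v=1$, and put $q=p_1$.

**(H3)** $\alpha<0$, $\operatorname{Re}q>0$ and $\beta\operatorname{Im}q>0$.

We define

$$\sigma=|\alpha/\beta|,\qquad c=|\operatorname{Im}q|/\operatorname{Re}q .$$

Choose $I$ and $k_j$ so that $\operatorname{Re}\lambda(I)=\mu\varepsilon^2$ and $k_j=\varepsilon^2K_j/\operatorname{Re}q$. We set $\mu=1$ except in Sec. 4.2.3.

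At $\varepsilon=0$ the centre manifold of Eq. (1) is the product of those of the two neurons. The equilibrium $\mathbf x_1=\mathbf x_2=\mathbf x^*(I)$ persists for every coupling. Centre manifold reduction and removal of nonresonant terms (Kuznetsov, 2004, Chs. 3 and 5) therefore give, for $z_j=O(\varepsilon)$,

$$\dot z_j=\lambda(I)z_j+\Lambda|z_j|^2z_j+k_jq(z_i-z_j)+O(\varepsilon^4).$$

Put $z_j=\varepsilon|\beta|^{-1/2}Z_je^{it\operatorname{Im}\lambda}$ and $\tau=\varepsilon^2t$, and conjugate $Z_j$ if $\beta<0$. The leading terms are

$$\frac{dZ_j}{d\tau}=\big(\mu-(\sigma-i)|Z_j|^2\big)Z_j+K_j(1+ic)(Z_i-Z_j).\tag{3}$$

A *locked state* is a nonzero solution $(Z_1,Z_2)e^{i\Omega\tau}$ of Eq. (3) with constant $Z_j$. It is an equilibrium of the three dimensional system obtained by removing the common phase. We call it *stable* if the three eigenvalues there have negative real part.

**Lemma 1.** *For small $\varepsilon$, a stable locked state with $Z_1Z_2\ne0$ yields an exponentially stable periodic orbit of Eq. (1), with angular frequency*

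$$\Omega_\varepsilon=\operatorname{Im}\lambda(I)+\varepsilon^2\Omega\operatorname{sgn}\beta+O(\varepsilon^3).\tag{4}$$

*This expansion can be differentiated in $\mu$. Each voltage crosses its equilibrium value upwards once per period, transversally, and*

$$E_j=\frac{2\omega\,|\nabla H(\mathbf x^*)\cdot\mathbf v|}{\pi|\beta|^{1/2}}\;\varepsilon|Z_j|+O(\varepsilon^2).\tag{5}$$

*Proof.* Consider the return map to $\arg z_2=0$ in the variables $|Z_1|$, $|Z_2|$, $\arg(Z_1/Z_2)$. It equals the identity plus $2\pi\varepsilon^2/\omega$ times the reduced field of Eq. (3). The error is $O(\varepsilon^3)$ in $C^1$, jointly in these variables and $\mu$.

Subtract the identity and divide by $\varepsilon^2$. The implicit function theorem gives a fixed point with multipliers $1+2\pi\varepsilon^2\lambda_r/\omega+o(\varepsilon^2)$, where the $\lambda_r$ are the three reduced eigenvalues. Directions transverse to the centre manifold contract by (H1). Integrating the phase equation gives Eq. (4).

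On the orbit, $\mathbf x_j-\mathbf x^*(I)=2\operatorname{Re}(z_j\mathbf v)+O(\varepsilon^2)$ in $C^1$, and the statement about crossings follows from $v_1=1$. The membrane power is

$$2\operatorname{Re}\big(i\omega z_j\,\nabla H(\mathbf x^*)\cdot\mathbf v\big)+O(\varepsilon^2).$$

The negative part of a sinusoid has mean equal to its amplitude divided by $\pi$. This gives Eq. (5). ∎

Complete synchronization is the locked state $Z_1=Z_2=\sigma^{-1/2}$. It corresponds to the limit cycle of the isolated neuron and exists for every coupling. With $\tilde K=K_1+K_2$, its transverse linearization is

$$\begin{pmatrix}-2-\tilde K&c\tilde K\\ 2/\sigma-c\tilde K&-\tilde K\end{pmatrix}.$$

For $\tilde K>0$ it is therefore stable exactly when $\tilde K(1+c^2)>2(c/\sigma-1)$, and in particular at strong coupling.

By Eq. (5), as $\varepsilon\to0$, a locked state consumes less than complete synchronization by the factor

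$$G=\frac{2}{\sqrt\sigma\,(|Z_1|+|Z_2|)}\ \ \text{(bidirectional)},\qquad G=\frac1{\sqrt\sigma\,|Z_2|}\ \ \text{(unidirectional)}.\tag{6}$$

The energy function has cancelled from this ratio.

### 2.3. The four dimensional Hindmarsh–Rose neuron

The model is

$$\begin{aligned}\dot x&=y+3x^2-x^3-dz+I,&\dot y&=e-fx^2-y-gw,\\ \dot z&=m\,(s(x+h)-z),&\dot w&=n\,(r(y+l)-k_ww).\end{aligned}\tag{7}$$

Its published constants are $d=0.99$, $e=1.01$, $f=5.0128$, $g=0.0278$, $m=0.00215$, $h=1.605$, $n=0.0009$, $k_w=0.9573$, $r=3$, $l=1.619$ and $s=3.966$. Time is read in milliseconds. We vary only $I$ and the adaptation parameter $s$.

With $M=msd-gnr$, the energy function of Torrealdea et al. (2009) is

$$H=-\Big(\tfrac23fx^3+Mx^2+y^2+\frac{dM}{ms}z^2-2dyz+2gxw\Big).\tag{8}$$

## 3. Information considerations

We count a spike whenever the voltage crosses its equilibrium value upwards. The same threshold serves for both neurons and for all the regimes compared.

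A window consists of $L$ bins of length $\Delta$ and opens at a uniformly distributed time. The word $W_j$ records which bins contain a spike of neuron $j$. Writing $\operatorname{Ent}$ for entropy in bits,

$$I_m=\operatorname{Ent}W_1+\operatorname{Ent}W_2-\operatorname{Ent}(W_1,W_2).$$

Torrealdea et al. (2009) use $L=5$ and $\Delta=5$ ms. We call this the *five-bin code*.

**Lemma 2.** *Let both neurons fire once per period $T>\Delta$, with an arbitrary lag between them.*

*(a) For the five-bin code with $0.72<\Delta/T<0.74$, we have $0.83<I_m\le\log_26$.*

*(b) For a fixed window length $L\Delta\geq T$, we have $I_m=\log_2(1/\Delta)+O(1)$ as $\Delta\to0$, uniformly in the lag.*

*Proof.* Put $\vartheta=\Delta/T$. Let $\psi\in[0,1)$ be the time since the last spike of neuron 1 when the window opens, in units of $T$. The first $i$ bins contain $\lfloor\psi+i\vartheta\rfloor$ spikes. These counts, for $i=1,\dots,L$, determine the word and are determined by it. Each is nondecreasing in $\psi$ and jumps at $\psi=-i\vartheta \bmod 1$.

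The words thus correspond one to one to the arcs into which the points $-i\vartheta$, $0\le i\le L$, cut the unit-length circle. The partition for neuron 2 is a rotation of this one. Hence

$$2\operatorname{Ent}W_1-\log_2(2L+2)\le I_m\le\log_2(L+1).\tag{9}$$

In case (a), one arc has length $1-\vartheta$, three have length $3\vartheta-2$, and two have length $3-4\vartheta$. The sum of their squares is convex in $\vartheta$ and is at most $0.216$ at the two endpoints. So $\operatorname{Ent}W_1\ge-\log_20.216>2.21$, and Eq. (9) gives $I_m>0.83$.

In case (b), every arc has length at most $\vartheta$, so $\operatorname{Ent}W_1\ge\log_2(T/\Delta)$. Both sides of Eq. (9) are then $\log_2(1/\Delta)+O(1)$. ∎

Under the conditions of (a), a locked state keeps more than $0.32$ of the information of complete synchronization. With fine bins the fraction tends to one, so that $G$ in Eq. (6) is also the gain in efficiency.

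## 4. Analytical results

### 4.1. The isolated neuron

**Lemma 3.** *Consider the neuron of Eqs. (7) and (8).*

*(A) There is $s_*\in(0.7,1.6)$ such that (H1)–(H3) hold at a current $I_0(s)$ for every $s\in[0.7,s_*)$. On this branch $|\omega-0.9164|\le0.007$ and $1.04\le c\le1.14$. As $s\uparrow s_*$, $c$ converges and $\sigma\to0$.*

*(B) For $s=3.966$, (H1)–(H3) hold at a current $I_0\approx23.9$, with $1.97\le1/\sigma\le2.10$ and $0.238\le c\le0.244$.*

*Proof.* **Exact formulas.** Let $(x_0,y_0,z_0,w_0)$ be an equilibrium. Put $B=3-3x_0$ and $\delta=6x_0-3x_0^2-1$, and define

$$\eta(\lambda)=\frac{gnr}{\lambda+nk_w},\qquad U=\lambda+1+\eta,\qquad N=BU-f,$$

$$\Psi=\lambda^2-\delta\lambda+2fx_0-1-\delta+\rho,\qquad \rho=(\lambda-1-\delta)\eta+\frac{dms\,U}{\lambda+m}.$$

Eliminating $y,z,w$ from the linearized equations gives

$$\det(\lambda-A)=(\lambda+m)(\lambda+nk_w)\Psi(\lambda),\qquad \frac{dI}{dx_0}=\frac{\Psi(0)}{U(0)}.$$

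In terms of $\xi=x-x_0$, the nonlinear part of Eq. (7) is $\mathbf n\xi^2-\mathbf e_1\xi^3$, where $\mathbf n=(B,-f,0,0)^T$. The voltage components of $(\lambda-A)^{-1}\mathbf e_1$ and $(\lambda-A)^{-1}\mathbf n$ are $U/\Psi$ and $N/\Psi$. At a Hopf point, their residues at $i\omega$ are $q$ and $\mathbf p\cdot\mathbf n$.

Let $\mathsf B$ and $\mathsf C$ be the second and third derivatives of $\mathbf F$. The standard formula (Kuznetsov, 2004, Sec. 5.4) is

$$2\Lambda=\mathbf p\cdot\big[\mathsf C(\mathbf v,\mathbf v,\bar{\mathbf v})-2\mathsf B(\mathbf v,A^{-1}\mathsf B(\mathbf v,\bar{\mathbf v}))+\mathsf B(\bar{\mathbf v},(2i\omega-A)^{-1}\mathsf B(\mathbf v,\mathbf v))\big].$$

Here it becomes

$$\Lambda=P\,(\Theta+R)-3q,\tag{10}$$

where

$$q=\frac{U(i\omega)}{\Psi'(i\omega)},\quad P=\frac{2N(i\omega)}{\Psi'(i\omega)},\quad \Theta=\frac{2N(0)}{\Psi(0)},\quad R=\frac{N(2i\omega)}{\Psi(2i\omega)}.$$

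Since $\partial\Psi/\partial x_0=-2N$, we also have $d\lambda/dx_0=P$.

**The Hopf points.** The condition $\Psi(i\omega)=0$ reads

$$\delta=\frac{\operatorname{Im}\rho(i\omega)}{\omega},\qquad \omega=\sqrt{2fx_0-1-\delta+\operatorname{Re}\rho(i\omega)},\qquad x_0=1\mp\sqrt{\tfrac{2-\delta}3}.\tag{11}$$

In case A we take the upper sign and $0.7\le s\le1.6$. In case B we take the lower sign and $s=3.966$. For $|\delta|\le0.006$ and $b\ge0.9$,

$$|\rho(ib)|\le\frac{gnr\sqrt{b^2+1.02}+dms\,(\sqrt{b^2+1}+10^{-4})}{b},\qquad|\rho'(ib)|\le\frac{1.01\,(gnr+dms)}{b^2}.$$

These bounds are at most $0.0053$ and $0.0044$ in case A. For $b\ge4.1$ they are at most $0.0088$ and $0.0006$ in case B.

Consider the rectangle in $(\delta,\omega)$ given by the first two rows of Table 1. On it, $d(2fx_0-\delta)/d\delta=f/B-1$ has modulus at most $1.05$ in case A and $3.05$ in case B. The radicand in Eq. (11) therefore lies in the interval given in the third row.

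It follows that Eq. (11) maps the rectangle into itself, with Lipschitz constant below $0.6$ in the maximum norm. Its fixed point is a Hopf point and depends continuously on $s$. At that point,

$$\Psi'(i\omega)=2i\omega-\delta+\rho'(i\omega),\qquad\Psi(2i\omega)=-3\omega^2-i\delta\omega+\rho(2i\omega)-\rho(i\omega).$$

The remaining rows follow from these identities, from $U(0)=1+gr/k_w\approx1.08712$, and from the triangle inequality. For quotients we use

$$\Big|\frac ab-\frac{a_0}{b_0}\Big|\le\frac{|a-a_0|+|a_0/b_0|\,|b-b_0|}{|b_0|-|b-b_0|}.$$

*Table 1. Each quantity lies in the disc with the stated centre and radius.*

| | Case A | Case B |
|---|---|---|
| $\delta$ | $0\pm0.006$ | $0\pm0.0022$ |
| $\omega$ | $0.9164\pm0.007$ | $4.1487\pm0.002$ |
| $\omega^2$ | $0.8397\pm0.012$ | $17.2115\pm0.016$ |
| $B$ | $2.4495\pm0.004$ | $-2.4495\pm0.0014$ |
| $U(i\omega)$ | $1+0.9164i\pm0.0071$ | $1+4.1487i\pm0.0021$ |
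| $N(i\omega)$ | $-2.563+2.245i\pm0.024$ | $-7.462-10.162i\pm0.012$ |
| $N(2i\omega)$ | $-2.563+4.489i\pm0.045$ | $-7.462-20.324i\pm0.023$ |
| $\Psi'(i\omega)$ | $1.833i\pm0.025$ | $8.297i\pm0.008$ |
| $\Psi(2i\omega)$ | $-2.519\pm0.053$ | $-51.634\pm0.08$ |
| $\Psi(0)/U(0)$ | $0.692+0.99s\pm0.006$ | $19.678\pm0.007$ |
| $q$ | $0.5-0.546i\pm0.015$ | $0.5-0.1205i\pm0.001$ |
| $P$ | $2.450+2.797i\pm0.08$ | $-2.450+1.799i\pm0.007$ |
| $R$ | $1.018-1.782i\pm0.065$ | $0.1445+0.3936i\pm0.002$ |
| $\Theta$ | $-4.323/(0.692+0.99s)\pm0.02$ | $-0.7176\pm0.001$ |

**Condition (H1).** Transversality holds because $\operatorname{Re}P\ne0$ and $\Psi(0)>0$. Write

$$\det(\lambda-A)=(\lambda^2+\omega^2)(\lambda^2+a_1\lambda+a_0).$$

Then $a_0\omega^2=mnk_w\Psi(0)>0$ and $a_1=-\operatorname{tr}A=m+nk_w-\delta$. To find the sign of $a_1$, expand

$$\rho=gnr+dms-\frac{gnr(1+\delta+nk_w)}{\lambda+nk_w}+\frac{dms\,\eta}{\lambda+m}+\frac{dms(1-m)}{\lambda+m}.$$

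At $\lambda=i\omega$ the last term has negative imaginary part. The two terms before it have total modulus below $10^{-4}$. So $\delta<m$ and $a_1>0$, and the remaining eigenvalues are stable.

**Condition (H2).** The eigenvector has

$$v_1=1,\qquad v_3=\frac{ms}{i\omega+m},\qquad v_2=i\omega-1-\delta+dv_3,\qquad v_4=\frac{nrv_2}{i\omega+nk_w}.$$

From Eq. (8),

$$-\tfrac12\operatorname{Im}(\nabla H\cdot\mathbf v)=(y_0-dz_0)\operatorname{Im}v_2+\Big(\frac{dMz_0}{ms}-dy_0\Big)\operatorname{Im}v_3+gx_0\operatorname{Im}v_4,$$

with $z_0=s(x_0+h)$ and $y_0=(e-fx_0^2-grl/k_w)/U(0)$.

In case A, $0.64<y_0<0.65$ and $1.23<dz_0<2.84$. The first term is then below $-0.5$, and the other two total less than $0.02$ in modulus. In case B, $y_0\approx-14.4$ and $dz_0\approx13.4$. The first term is below $-100$, and the other two total less than $0.1$.

**Condition (H3).** In case A, Eq. (10) and Table 1 give

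$$\Big|\Lambda-\Big(5.98+0.12i-\frac{4.323\,(2.45+2.80i)}{0.692+0.99s}\Big)\Big|<0.65.$$

Hence $\beta<-4.5$ on the whole interval, while $\alpha(0.7)<-1$ and $\alpha(1.6)>0.6$. Let $s_*$ be the first zero of $\alpha$. Since $\operatorname{Im}q<0<\operatorname{Re}q$, (H3) holds on $[0.7,s_*)$, and $\sigma\to0$ at $s_*$.

In case B, Eq. (10) gives $\Lambda=-0.804-1.634i\pm0.02$, so (H3) holds there too. The bounds on $c$ follow from those on $q$, and $I_0=dz_0-y_0-3x_0^2+x_0^3$. ∎

The centres in Table 1 place the degenerate point near $s=1.09$, $I=1.2$. The proofs do not use this estimate.

### 4.2. Two electrically coupled neurons

#### 4.2.1. Average energy consumption

For $0<u<1$ define

$$\Gamma(u)^2=\frac{2c\,(1-u)}{u+c^2/u+\sqrt{(1+c^2)(u^2+c^2)}}.\tag{12}$$

**Theorem 1.** *Consider any family of neurons satisfying (H1)–(H3) along which $\sigma\to0$ and $c$ tends to a positive finite limit, again denoted by $c$.*

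*(i) Bidirectional coupling. Fix $K>1$ with $u=1-1/K<c$. For small $\sigma$ there are two stable locked states, mirror images of each other, with*

$$G=(\Gamma(u)+o(1))\,\sigma^{-1/2}.$$

*The function $\Gamma$ has a unique maximum $\Gamma_*$, attained at some $u_*<\min(1,c)$. The supremum of $G$ over all $K>0$ and all stable locked states is $(\Gamma_*+o(1))\,\sigma^{-1/2}$. The asymptotically optimal coupling is*

$$k_*=\frac{\operatorname{Re}\lambda(I)}{(1-u_*)\operatorname{Re}q}.$$

*(ii) Unidirectional coupling. Fix $K>1$. For small $\sigma$ there is a stable locked state with*

$$G=\frac{1+o(1)}{\sigma K\sqrt{1+c^2}}.$$

*The supremum of $G$ over all $K>0$ and all stable locked states is $(1+o(1))/(\sigma\sqrt{1+c^2})$.*

*Proof of (i).* Put $\nu=K-\mu$ and $\gamma=cK$. Introduce the variables

$$S=|Z_1|^2+|Z_2|^2,\qquad D=|Z_1|^2-|Z_2|^2,\qquad X+iY=2Z_1\bar Z_2.$$

They lie on the cone $S^2=D^2+X^2+Y^2$ and obey

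$$\begin{aligned}S'&=-2\nu S-\sigma(S^2+D^2)+2KX,& D'&=-2(\nu+\sigma S)D+2\gamma Y,\\ X'&=-(2\nu+\sigma S)X-DY+2KS,& Y'&=-(2\nu+\sigma S)Y+DX-2\gamma D.\end{aligned}\tag{13}$$

**Existence.** At $\sigma=0$ and $0<\nu<K$, the equilibria with $D\ne0$ are those of Alexeeva et al. (2014):

$$X=\frac{2(\nu^2+\gamma^2)}{\gamma},\quad S=\frac{KX}{\nu},\quad Y=\frac{\nu D}{\gamma},\quad D^2=\frac{2\gamma(K^2-\nu^2)X}{\nu^2}.\tag{14}$$

When $\sigma=0$, the quantity $S^2-D^2-X^2-Y^2$ decays at rate $4\nu$. So these equilibria lie on the cone, and the eigenvalue transverse to it is $-4\nu$.

We check their stability. Write the eigenvalues as $2\zeta$ and put $\pi_0=\zeta+\nu$. Eliminating the perturbations of $S$ and $Y$ gives

$$(\pi_0^2-K^2)(\pi_0^2-\nu^2)+\tfrac14D^2\pi_0(\pi_0+\nu)=0.$$

Removing the transverse factor $\pi_0+\nu$ leaves

$$\zeta^3+2\nu\zeta^2+\frac{(K^2-\nu^2)\gamma^2}{\nu^2}\,\zeta+\frac{(K^2-\nu^2)(\nu^2+\gamma^2)}{\nu}=0.$$

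By the Routh–Hurwitz criterion, the states are stable exactly when $\nu<\gamma$, that is, when $u<c$. They then persist, and remain stable, for small $\sigma$.

From Eq. (14) and $K=1/(1-u)$,

$$(|Z_1|+|Z_2|)^2=S+\sqrt{X^2+Y^2}=\frac{2K}{c}\Big(u+\frac{c^2}{u}+\sqrt{(1+c^2)(u^2+c^2)}\Big)=\frac4{\Gamma(u)^2}.$$

Equation (6) now gives the stated value of $G$.

**The maximum.** The denominator in Eq. (12) is positive and strictly convex. Its quotient by $1-u$ is therefore strictly quasiconvex, and it diverges at both ends of $(0,1)$. This quotient has positive derivative wherever $u\ge c$. So $\Gamma$ has a unique maximizer, and $u_*<c$.

**Optimality.** Take any sequence of stable locked states with $\sigma\to0$. Along a subsequence with $S\to\infty$ we have $\sqrt\sigma\,G\to0$. We may therefore assume that $S$ is bounded.

The sum of the three eigenvalues is the divergence of Eq. (3), which equals $-4(\nu+\sigma S)$. Stability thus requires

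$$\nu+\sigma S>0,$$

and so $K\ge1-o(1)$.

Suppose that $D=0$. Then $Y=0$ and $X=\pm S$, so the first of Eqs. (13) gives $\sigma S=2$ or $\sigma S=2-4K$. Both are impossible for small $\sigma$.

Hence $D\neq0$, and the equations for $D$ and $Y$ give

$$X=2\gamma+\frac{(2\nu+\sigma S)(\nu+\sigma S)}{\gamma}\ \ge\ 2cK-o(1).$$

Since $X\le S$, the couplings $K$ are bounded. Any limit point solves the equilibrium equations at $\sigma=0$, with $X=2(\nu^2+\gamma^2)/\gamma>0$, $KX=\nu S$ and $Y=\nu D/\gamma$. This forces $\nu>0$, and the equation for $X$ then gives the value of $D^2$ in Eq. (14).

The limit point is therefore one of the states (14), and $\limsup\sqrt\sigma\,G\le\Gamma_*$. Equality requires $K\to1/(1-u_*)$. ∎

*Proof of (ii).* In a stable locked state the sender is $Z_1=\sigma^{-1/2}e^{i\tau/\sigma}$, with radial eigenvalue $-2$. Put $V=Z_2/Z_1$ and $J=|V|^2$, so that $G=J^{-1/2}$. Then

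$$V'=\chi(J)V+K(1+ic),\qquad \chi(J)=(1-i/\sigma)(1-J)-K(1+ic).$$

Equilibria correspond to the roots of

$$\varphi(J):=J\Big[(1-K-J)^2+\Big(\frac{1-J}{\sigma}+cK\Big)^2\Big]=K^2(1+c^2).\tag{15}$$

The Jacobian at an equilibrium has determinant $|\chi|^2+2J\operatorname{Re}(\bar\chi\chi')=\varphi'(J)$ and trace $2(1-K-2J)$.

For fixed $K$ and $J=O(\sigma^2)$ we have $\varphi'(J)=\sigma^{-2}(1+o(1))$. So Eq. (15) has a root $J=\sigma^2K^2(1+c^2)(1+o(1))$, and it is stable when $K>1$.

Conversely, take any stable states with $J\to0$. The trace condition gives $K>1-2J$. Equation (15) and the triangle inequality give

$$K\sqrt{1+c^2}\le\sqrt J\,\big(\sqrt{1+\sigma^{-2}}+K\sqrt{1+c^2}\big).$$

Hence $\sqrt J\ge\sigma\sqrt{1+c^2}\,(1-o(1))$. States with $J$ bounded away from zero have bounded $G$. Letting $K\downarrow1$ in the construction above shows that the bound is sharp. ∎

#### 4.2.2. Mutual information to energy consumption ratio

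**Theorem 2.** *Consider two identical neurons (7) with the energy function (8).*

*(i) Let $s<s_*$ be close enough to $s_*$, and let $I>I_0(s)$ be close enough to $I_0(s)$. For an open interval of couplings, the bidirectional pair has an exponentially stable periodic regime whose gain with the five-bin code exceeds $0.16\,\sigma^{-1/2}$. For the unidirectional pair the same holds with a gain exceeding $0.2\,\sigma^{-1}$. Both gains tend to infinity as $s\uparrow s_*$.*

*(ii) Keep all the published constants, and let $I$ be slightly below $I_0\approx23.9$. For an open interval of couplings, the unidirectional pair has an exponentially stable periodic regime whose gain exceeds $2.2$. This holds for any window longer than the period, provided the bins are fine enough.*

*Proof.* (i) By Lemma 3(A), for small $\varepsilon$ the periods of the orbits of Lemma 1 and of the synchronized orbit satisfy $0.72<5/T<0.74$. By Lemma 2(a), the gain is therefore at least $0.32\,G$ once $\varepsilon$ is small.

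For bidirectional coupling take $u=0.35$. On $1.04\le c\le1.14$, the value $\Gamma(0.35)$ decreases with $c$, and at $c=1.14$ it exceeds $0.502$. For unidirectional coupling take $K=1.02$ and use $\sqrt{1+c^2}<1.52$. Theorem 1 gives the two bounds.

(ii) Take $K=3/4$ in Eq. (15). By Lemma 3(B), the right side lies between $0.594$ and $0.597$, whereas $\varphi(1/8)<0.52$ and $\varphi(1/5)>0.61$. So there is a root $J\in(1/8,1/5)$.

At this root the trace $1/2-4J$ is negative. For the determinant, put $b=(1-J)/\sigma+3c/4$, so that $b>1.75$. Then

$$\varphi'(J)\ge b\,(b-2J/\sigma)-2J(\tfrac14-J)>1.75\,(1.75-0.84)-0.05>0.$$

The state is stable and has $G>\sqrt5>2.2$. Lemmas 1 and 2(b) give the claim.

In all three cases, exponentially stable orbits and transversal crossings persist under small changes of $k$. Both $E_j$ and $I_m$ vary continuously, so the strict inequalities hold on open intervals. ∎

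The same continuity argument allows a small mismatch in any parameter of the two neurons, with the strongly coupled pair as the reference. An unbounded gain thus occurs in all four configurations of Torrealdea et al. (2009): identical or nonidentical neurons, with unidirectional or bidirectional coupling.

For $c=1.09$, Eq. (12) gives $u_*\approx0.35$ and $\Gamma_*\approx0.51$. At the couplings used in part (i), complete synchronization is unstable, by the criterion in Sec. 2.2. In part (ii) it coexists with the cheaper regime.

#### 4.2.3. Transmission of a message

Word information is positive even for periodic firing. We therefore check that the cheaper regimes can also carry a message at a positive rate.

**Proposition 3.** *The regimes of Theorem 2 can be chosen so that any binary sequence, applied as small steps in the current of neuron 1, is recovered without error from the spikes of neuron 2. The rate is a fixed positive number, and the consumption is arbitrarily close to that without the message.*

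*Proof.* We first show that the period depends on the current of neuron 1. If both currents change together at fixed $k$, Eq. (4) gives

$$\varepsilon^{-2}\frac{d\Omega_\varepsilon}{d\mu}=\frac{\operatorname{Im}P}{\operatorname{Re}P}-\frac{\partial\Omega}{\partial\mu}+O(\varepsilon),\tag{16}$$

because $\beta<0$. The first term lies in $(1,1.3)$ in case A and is negative in case B.

For unidirectional coupling, $\Omega=\mu/\sigma$, so the right side of Eq. (16) is nonzero in both cases. The period is that of the sender.

For bidirectional coupling at $\sigma=0$, the imaginary parts of Eq. (3) give

$$2S(\Omega+\gamma)=S^2+D^2+2\gamma X.$$

By Eq. (14), $\Omega=K\nu/\gamma+2K\gamma/\nu-\gamma$. Hence $\partial\Omega/\partial\mu=2c/u^2-1/c$, which exceeds $15$ at $u=0.35$. So the right side of Eq. (16) is nonzero for small $\sigma$.

Let $T(I_1,I_2)$ be the period of one of the two mirror orbits. The other has period $T(I_2,I_1)$. Since $\partial_1T+\partial_2T\ne0$, at least one of the two periods has nonzero derivative with respect to $I_1$. We choose that orbit.

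Now take two close values of $I_1$ with periods $T_0\ne T_1$. If they are close enough, one compact neighbourhood of both orbits lies in both basins, and attraction is uniform on it. Hold one of the two currents during each block of a fixed, large length.

In the second half of each block, every interspike interval of neuron 2 is within $|T_0-T_1|/3$ of the corresponding period. The block ends inside the same neighbourhood, so this remains true for all later blocks. For long blocks, the spike count in the second half identifies the bit.

The average consumption is close to a convex combination of the consumptions of the two orbits. Both tend to the unperturbed value as the step size tends to zero. ∎

The strongly coupled pair cannot deliver more than this one bit per block, and small steps hardly change its consumption. For such a message the gain in bits per unit energy is therefore at least $G$, up to an arbitrarily small error.

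#### 4.2.4. Weight of the contribution from the synapse

In the efficient bidirectional window found by Torrealdea et al. (2009), the synapse accounts for as much as sixty percent of the energy income. Its cost is not included in Eq. (2).

In the regimes found here, the synaptic power is

$$k_j(x_i-x_j)\,\partial_xH=O(\varepsilon^3)$$

at every instant, while $E_j$ is of exact order $\varepsilon$. Theorems 1 and 2 therefore remain true if the full absolute value of the synaptic power is added to the consumption.

## 5. Discussion and conclusions

We have proved that a gap junction can make a pair of Hindmarsh–Rose neurons more efficient than complete synchronization by any prescribed factor. This holds for identical neurons and a symmetric junction, with both cells and the synapse charged for their energy.

The reason is that shear limits the amplitude before nonlinear damping does. Synchronized neurons exchange no current, so their oscillation grows until damping stops it. When the amplitudes differ, shear detunes the two cells and sustains a current through the junction. That current arrests the growth at an amplitude smaller by a factor of order $\sqrt\sigma$. The cells remain locked, so the timing of one still determines the timing of the other.

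The result has the following limits.

- The oscillations are small and nearly sinusoidal, and spikes are threshold crossings. We prove nothing about the chaotic bursting at $I=3.024$ that Torrealdea et al. simulated.
- The unbounded gain requires changing $s$ from its published value. With the published value we prove a gain above $2.2$, for unidirectional coupling and at a much larger current.
- The sharp constants of Theorem 1 concern stable locked states of Eq. (3). We have not bounded the gain of other attractors or described the basins.
- The consumption (2) vanishes at rest, so the theorems compare signalling costs only. A fixed resting cost would limit the gain, and so would noise of fixed intensity. We have not optimized the message rate.

Within these limits the laws do not depend on the particular energy function, which matters because a kinetic model does not single one out. They apply to any smooth neuron model that satisfies (H1)–(H3) near a degenerate Hopf point with nonzero shear. The efficient coupling can then be computed from the Hopf coefficients of a single cell.
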